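# When can instrumental variable quantile regression be computed in polynomial time?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the computational cost of instrumental variable quantile regression with many endogenous regressors. We read the outcome as a duration and the quantile level as time. The moment conditions then have an initial condition at level zero that endogeneity does not affect. Suppose that the outcome has a finite lower endpoint with positive density, and that the instruments are relevant at every level between zero and the level of interest. Then one linear program and a sequence of Newton steps give an estimator with error of order $\sqrt{q/n}$, where $q$ is the number of instruments. The relevance condition cannot be dropped. If relevance may fail at one level on each side of the target, even only at 0 and 1, then no polynomial-time estimator attains a fixed accuracy unless NP = RP. This holds in correctly specified, just-identified models in which the generalized method of moments succeeds with a polynomial number of observations.

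*Keywords:* Computational complexity; Endogeneity; Instrumental variable; Quantile regression; Duration.

## 1 Introduction

Suppose that workers on sick leave may follow one of many therapies, and that an insurer wants the effect of each therapy on the median length of the leave. Or suppose that the effect of a training program varies with age, education and past earnings, so that participation enters the model through many interactions. In both cases there are many endogenous regressors. The standard tool is the instrumental variable quantile regression (IVQR) model of Chernozhukov and Hansen (2005, 2006). Its generalized method of moments (GMM) criterion is neither smooth nor convex. The usual algorithm searches a grid with one dimension per endogenous regressor, which is prohibitive beyond two or three of them (Kaido and Wüthrich, 2021).

We ask whether this cost is intrinsic. Zhu (2018) proved that minimizing the GMM criterion on arbitrary data is NP-hard. As he points out, this does not settle the statistical question. Data generated by the model may be easier than arbitrary data, and a good estimator need not minimize any criterion. The question is therefore whether some estimator, of any form, is both accurate and computable in polynomial time when the model is correct and identified.

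We make two contributions. First, we give such an estimator when the instruments are relevant along the true coefficient path, from an endpoint of the outcome distribution up to the level $\tau$ of interest. It needs no starting value and no condition on the Jacobian away from the path. The required sample size is linear in the number of instruments, and one more step gives the limit law of optimally weighted GMM. Second, we show that estimation is NP-hard if relevance may fail on both sides of $\tau$. In particular, relevance at every level in $(0,1)$ together with global identification is not enough. The two results form a dichotomy.

The approach has a parallel in Beyhum, Centorrino, Florens and Van Keilegom (2022). They turn a duration model into a nonseparable instrumental variable model by using the cumulative hazard at the exit time as the rank variable. Under no anticipation, their equation at a given rank depends only on what happens before the corresponding date, so that endogenous censoring of the treatment does no harm. This correspondence can also be read in the opposite direction. Viewed as a duration model, IVQR has a time zero, and its equations can be solved forward from there.

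Many algorithms have been proposed for IVQR. They include quasi-Bayesian sampling (Chernozhukov and Hong, 2003), smoothing (Kaplan and Sun, 2017) and mixed integer programming (Chen and Lee, 2018). The available guarantees of speed need either a good starting point or a global restriction. The iterations of Zhu (2018) must start in a fixed neighborhood of the truth, which he reaches with an integer program. The bounds of Belloni and Chernozhukov (2009) concern chains started where the quasi-posterior concentrates. Kaido and Wüthrich (2021) use a contraction condition, or nested root-finding when it fails. Forneron and Zhong (2023) assume that the Jacobian has full rank on the whole parameter space, and Forneron (2023) replaces this assumption by a search that covers that space. We know of no earlier polynomial-time guarantee from conditions on the true path alone, and of no earlier hardness result for estimation under correct specification.

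Several of our ingredients are known. Moving along the quantile level is used by Portnoy (2003), Peng and Huang (2008) and Chen (2018) to handle censoring, and by Chernozhukov, Fernández-Val and Melly (2022) to speed up ordinary quantile regression. It is a case of numerical continuation (Allgower and Georg, 1990). Feng (2020) shows, for discrete treatments, that full rank along the path gives global identification. Our linear program is the boundary estimator of Smith (1994). That selection can be ignored at extreme outcomes is a theme of D'Haultfœuille and Maurel (2013). The last phase of our algorithm is essentially Zhu's iteration. The reduction to instances with one solution follows Valiant and Vazirani (1986).

**Outline.** Section 2 presents the model and Section 3 its identifying restrictions. The estimator is studied in Section 4 and the dichotomy in Section 5. Section 6 concludes. All proofs are in the appendix.

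## 2 The model

### 2.1 The quantile model

Let $T$ be the outcome, $Z\in\mathbb R^p$ the regressors and $W\in\mathbb R^q$ the instruments, with $q\ge p$. Exogenous regressors appear in both vectors. We write $I(\cdot)$ for the indicator function and $\|\cdot\|$ for the Euclidean or operator norm. One number $\kappa\ge2$ bounds all the constants of the model. It may grow with $p$.

**Assumption 2.1.** There are a rank variable $U$, a level $\bar u\in(0,1]$ and a map $\beta:[0,\bar u]\to\mathbb R^p$ such that, with $t_u=Z^\top\beta(u)$:

- (i) $U$ is uniform on $[0,1]$ and independent of $W$;
- (ii) $T=t_U$ if $U\le\bar u$, and $T\ge t_{\bar u}$ otherwise;
- (iii) almost surely, $t_v-t_u\ge(v-u)/\kappa$ for all $0\le u\le v\le\bar u$.

With $\bar u=1$, this is the linear IVQR model with a quantitative form of monotonicity. The dependence between $Z$ and $U$ is the source of endogeneity. With $\bar u<1$, the upper tail of the outcome is unrestricted.

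**Assumption 2.2.** The following holds:

- (i) $\|\beta(0)\|\le\kappa$ and $\|\beta(v)-\beta(u)\|\le\kappa|v-u|$ for all $u,v$;
- (ii) given $(Z,W)$, the law of $T$ restricted to $[t_0,t_{\bar u})$ has a $\kappa$-Lipschitz density $f(\cdot\mid Z,W)$ with values in $[1/\kappa,\kappa]$;
- (iii) for all unit vectors $a$ and $c$, the sub-Gaussian norms of $a^\top Z$ and $c^\top W$ are at most $\kappa$.

We extend $f$ to $t_{\bar u}$ by continuity. The substantive part of the assumption is that the outcome has a finite lower endpoint at which its density is positive. For a duration with $\beta(0)=0$, this says that the hazard is positive at time zero.

### 2.2 Reformulation as a duration model

Let $u$ run like a clock, and say that a subject exits when $u$ reaches $U$. For $\bar u=1$, the variable $-\log(1-U)$ is the unit exponential cumulative hazard of Beyhum et al. (2022). As in their paper, we let both the outcome and the regressors be censored. We observe $(W,\delta,\delta T,\delta Z)$, where $\delta\in\{0,1\}$.

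**Assumption 2.3.** $\delta=1$ whenever $U\le\bar u$.

After time $\bar u$, censoring may depend on anything, including $U$. The uncensored model is the case $\delta=1$.

**Lemma 2.1.** *Under Assumptions 2.1 and 2.3, $T\ge Z^\top\beta(0)$ almost surely and, for all $u<\bar u$,*
$$I(U\le u)=\delta\, I(T\le Z^\top\beta(u))\quad\text{a.s.}$$

The equality is a form of no anticipation: exits up to time $u$ can be counted without knowing what happens later. The inequality says that nobody exits before time zero, however the regressors were selected.

## 3 Identification

### 3.1 Identification equation

Define
$$m(b,u)=E\big[W\{\delta I(T\le Z^\top b)-u\}\big],\qquad J(u)=E\big[f(t_u\mid Z,W)\,WZ^\top\big].$$
Lemma 2.1 and the independence of $U$ and $W$ give
$$m(\beta(u),u)=0\qquad\text{for all }u<\bar u.\tag{1}$$
The matrix $J(u)$ is the Jacobian of this system. We say that the instruments are *relevant at level $u$* if $J(u)$ has full column rank. Let $\sigma_{\min}$ denote the smallest singular value, and let $\tau$ be the level of interest.

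**Assumption 3.1.** $1/\kappa\le\tau\le\bar u-1/\kappa$, and $\sigma_{\min}(J(u))\ge1/\kappa$ for all $u\in[0,\tau]$.

This assumption concerns only the true path. It does not require $m(\cdot,\tau)$ to have a single root. When $Z$ and $W$ are the dummies of a discrete treatment and a discrete instrument, $J(u)$ is a rescaling of the matrix of treatment probabilities given the instrument and $U=u$.

### 3.2 The initial condition

**Theorem 3.1.** *Under Assumptions 2.1–2.3 and 3.1, $\beta(0)$ is the unique maximizer of $E[\delta Z]^\top b$ subject to $\mathbb P(\delta=1,\,T<Z^\top b)=0$.*

Thus the nonconvex system (1) is convex at one end, and we can follow its solution from there.

## 4 Estimation

### 4.1 The estimator

From an i.i.d. sample of size $n$, compute
$$\widehat m(b,u)=\frac1n\sum_{i=1}^nW_i\{\delta_iI(T_i\le Z_i^\top b)-u\},\qquad
\widehat J_h(b)=\frac1{nh}\sum_{i=1}^n\delta_iI(0<T_i-Z_i^\top b\le h)\,W_iZ_i^\top .$$
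The window in $\widehat J_h$ looks forward, as in a hazard rate, so it remains valid at time zero.

Choose an integer $\ell$. Set $K=\ell^3$, $h=\ell^{-2}$ and $u_k=\tau\min(k/K,1)$. The starting value solves the linear program
$$b_0\in\arg\max\Big\{\sum_{i=1}^n\delta_iZ_i^\top b:\ Z_i^\top b\le T_i\ \text{ for all $i$ with }\delta_i=1\Big\},\tag{2}$$
with $b_0=0$ if there is no solution. We then iterate
$$b_{k+1}=b_k-\widehat J_h(b_k)^+\,\widehat m(b_k,u_{k+1}),\tag{3}$$
where $^+$ is the Moore–Penrose inverse. The estimator is $\widehat\beta=b_{K+\lceil\log_2n\rceil}$. Each iteration costs $O(npq)$ arithmetic operations when $n\ge q$.

### 4.2 Rate of convergence

**Theorem 4.1.** *There are universal constants $C_0$ and $C$ with the following property. Let Assumptions 2.1–2.3 and 3.1 hold, let $\alpha\in(0,1)$, and put $q_\alpha=q+\log(1/\alpha)$. If $\ell\ge\kappa^{C_0}$ and $n\ge\ell^{12}q_\alpha$, then, with probability at least $1-\alpha$,*
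$$\|\widehat\beta-\beta(\tau)\|\le C\kappa^2\sqrt{q_\alpha/n}.$$

For bounded $\kappa$, the cost is one linear program and $O(\log n)$ least squares fits, whatever the number of endogenous regressors. The theorem also shows that $\beta(\tau)$ is identified. The powers of $\kappa$ and $\ell$ have not been optimized and are not meant as a guide to tuning.

### 4.3 Asymptotic normality

Let $\Sigma=E[WW^\top]$, let $\widehat\Sigma$ be its sample analog, and let $\widehat J=\widehat J_{n^{-1/4}}(\widehat\beta)$. Define
$$\widetilde\beta=\widehat\beta-(\widehat J^\top\widehat\Sigma^{-1}\widehat J)^{-1}\widehat J^\top\widehat\Sigma^{-1}\widehat m(\widehat\beta,\tau).$$

**Theorem 4.2.** *Fix a law satisfying Assumptions 2.1–2.3 and 3.1 with $\Sigma$ nonsingular, and fix $\ell\ge\kappa^{C_0}$. Then*
$$\sqrt n\,(\widetilde\beta-\beta(\tau))\xrightarrow{d}\mathcal N\big(0,\ \tau(1-\tau)\{J(\tau)^\top\Sigma^{-1}J(\tau)\}^{-1}\big).$$

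This is the limit law that optimally weighted GMM has when it is consistent.

## 5 Computational limits

### 5.1 Models in which relevance may fail

In this section $\bar u=1$ and $\delta=1$. Fix a finite set $S\subset[0,1]$ of rational numbers and a rational $\tau\in(0,1)\setminus S$. The set $S$ contains the levels at which relevance is allowed to fail. Let $\mathcal P(p,q,\kappa,S)$ be the set of laws that satisfy Assumptions 2.1 and 2.2 and
$$\sigma_{\min}(J(u))\ge\operatorname{dist}(u,S)/\kappa\quad\text{for all }u\in[0,1],\tag{4}$$
$$\|m(b,\tau)\|\ge\min(1,\|b-\beta(\tau)\|)/\kappa\quad\text{for all }b\in\mathbb R^p,\tag{5}$$
where $\operatorname{dist}(u,\emptyset)=1$. Since $J$ is Lipschitz, its smallest singular value grows at most linearly away from a zero. So (4) allows only the mildest possible failure. Condition (5) is a strong form of global identification.

These models pose no statistical difficulty. On the event of Lemma S.2.2, any minimizer of $\|\widehat m(\cdot,\tau)\|$ has $\|m(\cdot,\tau)\|\le C\kappa\sqrt{q_\alpha/n}$. By (5), its error is at most $C\kappa^2\sqrt{q_\alpha/n}$ once this quantity is below one.

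**Definition 5.1.** A *procedure* is a randomized Turing machine that receives the integers $p,q,\kappa$ and a rational $\varepsilon>0$, requests i.i.d. observations, and reads their binary digits in order. It has *accuracy $\varepsilon$* if, for every law in $\mathcal P(p,q,\kappa,S)$, its output is within $\varepsilon$ of $\beta(\tau)$ with probability at least $2/3$.

### 5.2 The dichotomy

The equality NP = RP would mean that every problem in NP has a randomized polynomial-time algorithm. The randomized exponential time hypothesis (ETH) states that, for some $c>0$, no bounded-error algorithm decides 3-SAT on $N_0$ variables in time $O(2^{cN_0})$.

**Theorem 5.1.**

- (i) *If $S\cap[0,\tau]$ or $S\cap[\tau,1]$ is empty, some procedure has accuracy $\varepsilon$ and runs in time polynomial in $q$, $\kappa$ and $1/\varepsilon$.*
- (ii) *Otherwise, there is $\varepsilon_0>0$, depending only on $S$ and $\tau$, such that no procedure with accuracy $\varepsilon_0$ runs in time polynomial in $q$ and $\kappa$, unless NP = RP. Under the randomized ETH, none runs in time $2^{o(q)}\kappa^{O(1)}$.*

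*Part (ii) remains true if the class is restricted to laws with $q=p$ and $\kappa=O(p^8)$ in which $Z$ and $W$ are the dummies of a discrete treatment and a discrete instrument.*

The choice $S=\{0,1\}$ answers the question of the introduction. Estimation is NP-hard even when the model holds at all levels, the instruments are relevant at every $u\in(0,1)$, and $\beta(\tau)$ is globally identified. Under the randomized ETH, no method avoids the exponential cost of grid search. The proof shows that even the sign of one quantile treatment effect of constant size is hard to find. With treatment dummies, the model is invariant to increasing transformations of $T$, so unbounded outcomes offer no escape.

In the hard instances, treatments come in pairs. Some instrument values reveal the two outcome distributions of each pair, but not which treatment has which. Other instrument values impose linear equations on these binary choices. The two quantile curves of each pair meet at a point of $S$ on either side of $\tau$. A path that arrives from either end therefore splits into exponentially many branches, and only one of them reaches $\tau$.

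## 6 Concluding remarks

Treating the quantile level as time gives IVQR an initial condition. Within the classes of Section 5, and unless NP = RP, polynomial-time estimation is possible exactly when relevance connects the target level to an endpoint.

The lower bound is a worst-case statement over correctly specified models, with $\kappa$ polynomial in $p$. We do not know whether it holds with bounded $\kappa$. The hard instances are globally identified, but they do not satisfy the sufficient condition that the Jacobian be nonsingular at every parameter value. It would also be useful to extend the estimator to sparse models with more regressors than observations.

# Appendix

In Sections S.1–S.3, Assumptions 2.1–2.3 and 3.1 are in force, and $C$ denotes a universal constant that may change from line to line. Since $\kappa\ge2$, constants can be absorbed into powers of $\kappa$. We write $P_n$ for the empirical measure, $f(t)=f(t\mid Z,W)$ and $F(t)=\mathbb P(\delta=1,T\le t\mid Z,W)$. The function $F$ takes values in $[0,1]$, vanishes on $(-\infty,t_0]$, and has derivative $f$ on $(t_0,t_{\bar u})$. For $u\in[0,\tau]$,
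$$t_u-t_0\ge u/\kappa,\qquad t_{\bar u}-t_u\ge\kappa^{-2}.\tag{S.1}$$

## S.1 Proofs of identification results

### S.1.1 Proof of Lemma 2.1

The inequality follows from Assumption 2.1 (ii) and (iii). If $U\le u$, then $\delta=1$ and $T=t_U\le t_u$. If $U>u$, then $T\ge t_{\min(U,\bar u)}>t_u$. ∎

### S.1.2 Proof of Theorem 3.1

By Lemma 2.1, $\beta(0)$ is feasible. The next lemma with $\epsilon=0$ shows that no other feasible point has an objective as large. ∎

**Lemma S.1.1.** *There is a universal $C_1\ge1$ such that the following holds for $0\le\epsilon<\kappa^{-C_1}$. If $e=b-\beta(0)$ satisfies*
$$E[\delta Z]^\top e\ge-\epsilon\|e\|,\qquad\mathbb P(\delta=1,\,T<Z^\top b)\le\epsilon,$$
*then $\|e\|\le\kappa^{C_1}\epsilon$.*

**Proof.** Assume $e\ne0$ and put $V=Z^\top e/\|e\|$. Relevance at level zero and the Cauchy–Schwarz inequality give
$$\kappa^{-1}\le\|J(0)e\|/\|e\|\le C\kappa^2(E V^2)^{1/2}.$$
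Since $EV^4\le C\kappa^4$, Hölder's inequality yields $E|V|\ge(EV^2)^{3/2}(EV^4)^{-1/2}\ge\kappa^{-C}$. By (S.1) and the lower bound on $f$,
$$\mathbb P(\delta=1,\,T<t_0+s\mid Z,W)\ge\min(s,\kappa^{-2})/\kappa\qquad(s\ge0).\tag{S.2}$$
In particular $\mathbb P(\delta=1\mid Z,W)\ge\kappa^{-3}$, so $E[\delta|V|]\ge\kappa^{-C}$. Let $\mu=E[\max(V,0)]$. For $C_1$ large,
$$2\mu\ge E[\delta|V|]+E[\delta V]\ge E[\delta|V|]-\epsilon\ge\kappa^{-C}.$$
The Paley–Zygmund inequality gives $\mathbb P(V\ge\mu/2)\ge\mu^2/(4EV^2)\ge\kappa^{-C}$. Applying (S.2) on this event, we get
$$\epsilon\ge\mathbb P(\delta=1,\,T<t_0+\|e\|V)\ge\kappa^{-C}\min(\|e\|,1).$$
The claim follows for $C_1$ large. ∎

## S.2 Proof of Theorem 4.1

The main proof uses two lemmas, which are proved in Section S.2.2.

### S.2.1 Main proof

Take $L=C\kappa^7$ from Lemma S.2.1 and $\epsilon=C\kappa\sqrt{q_\alpha/n}$ from Lemma S.2.2, and work on the event of the latter. Put $\lambda=1/\ell$ and $e_k=b_k-\beta(u_k)$. Since $\sqrt{q_\alpha/n}\le\lambda^6$, a large enough $C_0$ ensures that
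$$\kappa^{C_1}\epsilon\le\lambda^5,\qquad18L\kappa^2\lambda\le1.$$

**Step 1: The starting value.** The point $\beta(0)$ is feasible in (2). By Lemma S.2.2 (iii), every feasible point whose objective is at least as large satisfies the hypotheses of Lemma S.1.1. These points form a nonempty compact set. Hence (2) has a solution, and $\|e_0\|\le\lambda^5$.

**Step 2: One iteration.** Suppose that $\|e_k\|\le\lambda^4$. Write $J=J(u_k)$ and $\widehat J_k=\widehat J_h(b_k)$. Since $h=\lambda^2$, Lemmas S.2.1 (iii) and S.2.2 (ii) give
$$\|\widehat J_k-J\|\le2L\lambda^2+\kappa\lambda^3\le3L\lambda^2\le1/(2\kappa).$$
So $\widehat J_k$ has full column rank and $\|\widehat J_k^+\|\le2\kappa$. With $v_k=b_k-\beta(u_{k+1})$, equation (3) becomes
$$e_{k+1}=\widehat J_k^+\{\widehat J_kv_k-\widehat m(b_k,u_{k+1})\}.$$
As $m(b,u)$ is affine in $u$, we have
$$Jv_k-m(b_k,u_{k+1})=\{Je_k-m(b_k,u_k)\}-\{J(\beta(u_{k+1})-\beta(u_k))-(u_{k+1}-u_k)E[W]\}.$$
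Lemmas S.2.1 (i), (ii) and S.2.2 (i) then yield
$$\|e_{k+1}\|\le2\kappa\Big\{3L\lambda^2\|v_k\|+L\min\big(\|e_k\|,\|e_k\|^2/u_k\big)+L(u_{k+1}-u_k)^2+\epsilon\Big\}.\tag{S.3}$$

**Step 3: From level zero to level $\tau$.** Let $k<K$. Then $u_{k+1}-u_k=\tau\lambda^3$ and $\|v_k\|\le\lambda^4+\kappa\lambda^3\le2\kappa\lambda^3$. The minimum in (S.3) is at most $\lambda^5$ when $k=0$, by Step 1. It is at most $\kappa\lambda^5$ when $k\ge1$, because $u_k\ge\lambda^3/\kappa$. Therefore
$$\|e_{k+1}\|\le18L\kappa^2\lambda^5\le\lambda^4.$$
By induction, $\|e_K\|\le\lambda^4$.

**Step 4: Conclusion.** For $k\ge K$, we have $u_k=u_{k+1}=\tau\ge1/\kappa$ and $v_k=e_k$. So (S.3) gives
$$\|e_{k+1}\|\le(6L\kappa\lambda^2+2L\kappa^2\lambda^4)\|e_k\|+2\kappa\epsilon\le\tfrac12\|e_k\|+2\kappa\epsilon.$$
The right side is at most $\lambda^4$, so Step 2 continues to apply. After $\lceil\log_2n\rceil$ such iterations, the error is at most $\lambda^4/n+4\kappa\epsilon\le5\kappa\epsilon$. ∎

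### S.2.2 Auxiliary lemmas

Let $J_h(b)=E[\widehat J_h(b)]$.

**Lemma S.2.1.** *Let $0\le u\le v\le\tau$, $b\in\mathbb R^p$, $e=b-\beta(u)$ and $0<h\le\kappa^{-2}/2$. With $L=C\kappa^7$:*

- (i) $\|m(b,u)-J(u)e\|\le L\min(\|e\|,\|e\|^2/u)$, *where the minimum is $\|e\|$ if $u=0$;*
- (ii) $\|J(u)(\beta(v)-\beta(u))-(v-u)E[W]\|\le L(v-u)^2$;
- (iii) $\|J_h(b)-J(u)\|\le L(h+\|e\|/h)$.

**Proof.** We use throughout that $E[|c^\top W||a_1^\top Z|\cdots|a_j^\top Z|]\le C\kappa^{j+1}$ for unit vectors and $j\le2$. We also have
$$|F(t+s)-F(t)|\le2\kappa^2|s|\qquad\text{for }t\le t_{\bar u}-\kappa^{-2}/2,\ s\in\mathbb R.\tag{S.4}$$
Indeed, $F$ is $\kappa$-Lipschitz below $t_{\bar u}$, and if $t+s\ge t_{\bar u}$ the right side is at least one.

Let $\Delta(s)=F(t_u+s)-F(t_u)-f(t_u)s$. By (S.4), $|\Delta(s)|\le3\kappa^2|s|$. For a quadratic bound, we use (S.1) and distinguish three cases.

- If $t_u+s\in[t_0,t_{\bar u})$, then $|\Delta(s)|\le\kappa s^2/2$.
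- If $t_u+s\ge t_{\bar u}$, then $s\ge\kappa^{-2}$ and $|\Delta(s)|\le1+\kappa s\le2\kappa^4s^2$.
- If $t_u+s<t_0$ and $u>0$, then $|s|>u/\kappa$ and $|\Delta(s)|\le\kappa|s|\le\kappa^2s^2/u$.

By (1), $m(b,u)-J(u)e=E[W\Delta(Z^\top e)]$, which proves (i). Also by (1), the vector in (ii) equals $-E[W\Delta(t_v-t_u)]$, and the first case applies.

For (iii), note that $J_h(b)=h^{-1}E[WZ^\top\{F(Z^\top b+h)-F(Z^\top b)\}]$. Applying (S.4) at $t_u$ and $t_u+h$, and the first case at $s=h$, gives
$$\big|h^{-1}\{F(Z^\top b+h)-F(Z^\top b)\}-f(t_u)\big|\le4\kappa^2|Z^\top e|/h+\kappa h/2.$$
This proves (iii). ∎

**Lemma S.2.2.** *Let $n\ge q_\alpha$ and $\epsilon=C\kappa\sqrt{q_\alpha/n}$. Under Assumption 2.2 (iii) alone, with probability at least $1-\alpha$, for all $b\in\mathbb R^p$, $u\in[0,1]$, $h>0$ and $s\in\mathbb R$:*

- (i) $\|\widehat m(b,u)-m(b,u)\|\le\epsilon$;
- (ii) $\|\widehat J_h(b)-J_h(b)\|\le\kappa\epsilon/h$;
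- (iii) $|(P_n-P)\,\delta I(T<Z^\top b+s)|\le\epsilon$ *and* $\|(P_n-P)\,\delta Z\|\le\epsilon$.

**Proof.** Let $\mathcal B$ consist of the whole sample space, the set $\{\delta=1\}$, and the intersections of $\{\delta=1\}$ with open or closed half-spaces in $(T,Z)$. Its VC dimension is at most $Cp$. Take a scalar variable $\xi$ with sub-exponential norm at most $\nu$, and let $V=\sup_{B\in\mathcal B}|(P_n-P)\xi I_B|$.

The class $\{\xi I_B\}$ has envelope $|\xi|$. Its uniform $L^2$ covering numbers at relative radius $r\le1$ are at most $(C/r)^{Cp}$. This follows from the covering bound for VC classes of sets, applied to measures reweighted by $\xi^2$. The uniform entropy maximal inequality then gives $EV\le C\nu\sqrt{p/n}$ (Van der Vaart and Wellner, 1996, Theorems 2.6.4 and 2.14.1).

Replacing observation $i$ by an independent copy changes $V$ by at most $(|\xi_i|+|\xi_i'|)/n$. So the Doob martingale differences of $V$ satisfy $|D_i|\le(|\xi_i|+E|\xi|)/n$. This bound is independent of the past and has sub-exponential norm at most $C\nu/n$. Hence the conditional moment generating function of $D_i$ is at most $\exp(Cy^2\nu^2/n^2)$ for $|y|\le n/(C\nu)$. By Chernoff's bound, with probability at least $1-e^{-x}$,
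$$V\le C\nu\big(\sqrt{(p+x)/n}+x/n\big).$$

Apply this to $\xi=1$, $a^\top Z$, $c^\top W$ and $(c^\top W)(a^\top Z)$, whose sub-exponential norms are at most $C$, $C\kappa$, $C\kappa$ and $\kappa^2$. Let $a$ and $c$ range over $1/4$-nets of the unit spheres, with at most $9^p$ and $9^q$ points. Take $x=(p+q)\log9+\log(4/\alpha)\le Cq_\alpha$ and use a union bound. The norm of a vector or matrix is at most twice its maximum over these nets. Each quantity in the statement, after multiplying (ii) by $h$, is a combination of at most two such terms. ∎

## S.3 Proof of Theorem 4.2

Write $\beta=\beta(\tau)$ and $J=J(\tau)$. Theorem 4.1 gives $\widehat\beta-\beta=O_P(n^{-1/2})$. Lemmas S.2.1 (iii) and S.2.2 (ii) then give $\widehat J-J=O_P(n^{-1/4})$.

The coordinates of $W\delta I(T\le Z^\top b)$ form VC classes with square integrable envelopes, so these classes are Donsker. By (S.4), they are $L^2$-continuous in $b$ at $\beta$. Stochastic equicontinuity and Lemma S.2.1 (i) yield
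$$\widehat m(\widehat\beta,\tau)=\widehat m(\beta,\tau)+J(\widehat\beta-\beta)+o_P(n^{-1/2}).$$
Therefore
$$\widetilde\beta-\beta=-(J^\top\Sigma^{-1}J)^{-1}J^\top\Sigma^{-1}\widehat m(\beta,\tau)+o_P(n^{-1/2}).$$
By Lemma 2.1, $\widehat m(\beta,\tau)$ is the average of the vectors $W_i\{I(U_i\le\tau)-\tau\}$. They have mean zero and variance $\tau(1-\tau)\Sigma$, and the central limit theorem completes the proof. ∎

## S.4 Proof of Theorem 5.1

### S.4.1 Proof of part (i)

Replacing $(T,U,\beta(u))$ by $(-T,1-U,-\beta(1-u))$ exchanges the two cases and at most doubles $\kappa$. So assume that $S\cap[0,\tau]$ is empty. By (4), Assumption 3.1 holds after multiplying $\kappa$ by a constant that depends on $S$ and $\tau$. Theorem 4.1 with $\alpha=1/4$ then gives accuracy $\varepsilon$, with $\ell$ and $n$ polynomial in $q$, $\kappa$ and $1/\varepsilon$. It remains to account for finite precision.

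Round each $T_i$, $Z_i$ and $W_i$, and each iterate, to within $n^{-3}$ in Euclidean norm. In (2), add $2n^{-2}$ to each $T_i$ and impose $\|b\|_\infty\le\kappa$. For $\|b\|\le3\kappa\sqrt p\le n$, rounding moves $T_i-Z_i^\top b$ by at most $2n^{-2}$. In particular, $\beta(0)$ remains feasible.

The rounded observations are i.i.d. and sub-Gaussian, so Lemma S.2.2 applies to them. The conditional density of $T$ is now bounded by $\kappa$ on the whole line. Hence, for each such $b$, rounding changes each indicator with probability at most $C\kappa n^{-2}$. By the Cauchy–Schwarz inequality, it changes the expectations of $\widehat m$, of $h\widehat J_h$ and of the quantities in Lemma S.2.2 (iii) by at most $C\kappa^{5/2}/n\le\epsilon$. The proof of Theorem 4.1 therefore applies with $3\epsilon$ in place of $\epsilon$, which also absorbs the rounding of the iterates. All iterates stay in the ball of radius $3\kappa\sqrt p$ on the event used there.

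The procedure stops if an iterate leaves this ball, or if an entry of the data exceeds $n^2$ in absolute value, which has negligible probability. All numbers then have polynomially many digits. Linear programs (Khachiyan, 1979) and least squares problems with such inputs are solvable in polynomial time. ∎

### S.4.2 Main proof of part (ii)

Choose $u_-,u_+\in S$ with $u_-<\tau<u_+$, and define
$$\mathcal I=[u_-,u_+],\qquad\eta(t)=\tfrac14(t-u_-)(u_+-t)\,I(t\in\mathcal I),\qquad\varepsilon_0=\eta(\tau)/2.$$
From now on, the constants $c$, $C$ and those in $O(\cdot)$ depend only on $u_-$, $u_+$ and $\tau$. The next lemma is proved in Section S.4.3.

**Lemma S.4.1.** *Let $A\in\mathbb Z^{M\times N}$ and $r\in\mathbb Z^M$ have entries bounded by an integer $R\ge1$, and let $p=1+2N+M$. There is a law $P_{A,r}$ of $(T,Z,W)$, in which $Z$ and $W$ are vectors of $p$ dummies, with the following properties.*

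- (i) *Given $(A,r)$, any $t$ steps of access to i.i.d. draws from $P_{A,r}$ can be simulated, up to total variation $1/6$, in time polynomial in $t$, $p$ and $\log R$.*
- (ii) *If $Ax=r$ has exactly one solution $x\in\{-1,1\}^N$, then $P_{A,r}\in\mathcal P(p,p,Cp^4R^2,S)$. Moreover, for each $j\le N$, two designated coordinates of $\beta(\tau)$ satisfy $\beta_{j+}(\tau)-\beta_{j-}(\tau)=2x_j\eta(\tau)$.*

**Step 1: From clauses to equations.** Take a 3-SAT formula with $N_0$ variables and $M_0$ clauses, and code true as $1$ and false as $-1$. We use the standard reduction to one-in-three satisfiability (Schaefer, 1978). For a clause with literals $l_1,l_2,l_3$, introduce four new variables in $\{-1,1\}$ and the equations
$$-l_1+y_1+y_2=-1,\qquad l_2+y_2+y_3=-1,\qquad-l_3+y_3+y_4=-1.$$
Each equation says that exactly one of its three terms equals $1$. If all three literals are false, the outer equations force $y_2=y_3=-1$ and the middle one fails. If $l_2$ is true, take $(y_1,y_2,y_3,y_4)=(l_1,-1,-1,l_3)$. If $l_2$ is false and $l_1$ is true, take $(-1,1,-1,l_3)$. The remaining case is symmetric. We obtain $3M_0$ equations in $N=N_0+4M_0$ signs, which are solvable exactly when the formula is satisfiable.

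**Step 2: Isolating a solution.** Draw $\omega_1,\dots,\omega_N$ independently and uniformly from $\{1,\dots,2N\}$. The isolation lemma (Mulmuley, Vazirani and Vazirani, 1987) states that any nonempty family of subsets of $\{1,\dots,N\}$ has a unique member of least total weight with probability at least $1/2$. So if the system is solvable, then with probability at least $1/2$ a unique solution minimizes $\omega^\top x$.

For each integer $r_*\in[-2N^2,2N^2]$, append the equation $\omega^\top x=r_*$. This gives $4N^2+1$ systems $(A,r)$ with $R=2N^2$ and $p=O(N_0+M_0)$. If the formula is satisfiable, then with probability at least $1/2$ one of these systems has exactly one solution. Note that $\kappa=Cp^4R^2=O(p^8)$.

**Step 3: Conclusion.** Suppose that a procedure has accuracy $\varepsilon_0$. For each system, run it on simulated draws from $P_{A,r}$, and stop it when its time bound is reached. From its output $\widehat\beta$, form $\widehat x_j=\operatorname{sign}(\widehat\beta_{j+}-\widehat\beta_{j-})$. Accept if some $\widehat x$ solves the equations of Step 1.

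An unsatisfiable formula is never accepted. For a system with one solution $x$, an error of at most $\varepsilon_0$ implies $\widehat x=x$, by Lemma S.4.1 (ii). So a satisfiable formula is accepted with probability at least $\frac12(\frac23-\frac16)=\frac14$, which repetition amplifies. A polynomial-time procedure therefore places 3-SAT in RP.

A procedure with time $2^{o(q)}\kappa^{O(1)}$ decides 3-SAT in randomized time $2^{o(N_0+M_0)}$. By the sparsification lemma (Impagliazzo, Paturi and Zane, 2001), 3-SAT is then decidable in randomized time $O(2^{aN_0})$ for every $a>0$. This contradicts the randomized ETH.

Finally, a procedure that finds only the sign of one given contrast would suffice. One relabels the treatments for each $j$ and takes majority votes. ∎

### S.4.3 Proof of Lemma S.4.1

**Step 1: The law.** For $t\in[0,1]$, define
$$G(t)=\int_0^t\eta,\qquad H(t)=G(t+\eta(t))-G(t-\eta(t)),\qquad Q(t)=\operatorname{dist}(t,\mathcal I)^2-u_-^2,$$
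and put $\zeta=H(\tau)/2>0$. We have $|\eta'|\le1/4$ and $\eta(t)\le\operatorname{dist}(t,\{u_-,u_+\})/4$. Thus $t\pm\eta(t)\in\mathcal I$ whenever $t\in\mathcal I$. The functions $G$, $H$, $Q$ and $\eta^2$ are piecewise polynomial with rational coefficients, vanish at $0$, and have Lipschitz derivatives. For $H$ and $\eta^2$, this holds because their derivatives vanish at $u_\pm$. Also $\eta(1)=H(1)=0$.

The treatment $D$ takes $p$ values: a reference value $0$, two values $j+$ and $j-$ for each $j\le N$, and a value $i*$ for each $i\le M$. The instrument is uniform on $p$ values $w$: a control value $0$ and the values in the table below. The vectors $Z$ and $W$ are the corresponding dummies. The table defines functions $g_{w,d}$, for $d\ne0$, and $g_w$. All functions that are not listed, including those for $w=0$, are zero.

| $w$ | $g_{w,d}(t)$ | $g_w(t)$ |
|---|---|---|
| $(\mathrm{sum},j)$, $j\le N$ | $t$ for $d=j\pm$ | $2t$ |
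| $(\mathrm{sq},j)$, $j\le N$ | $3t+t^2+Q(t)$ for $d=j+$; $\ 3t+t^2$ for $d=j-$ | $6t+2t^2+2\eta(t)^2+Q(t)$ |
| $(\mathrm{eq},i)$, $i\le M$ | $Rt\pm A_{ij}G(t)$ for $d=j\pm$ and all $j$; $\ \zeta t$ for $d=i*$ | $2NRt+r_iH(t)+\zeta t$ |

Let $\gamma=1/(C_2NR)$. Here $C_2$ is an integer constant, chosen so large that $\gamma|g_w'|\le1/2$ and $\gamma g_w'$ is 1-Lipschitz for all $w$. Given the instrument value $w$, set, for $t\in[0,1]$,
$$\mathbb P(D=d,T\le t\mid w)=\gamma g_{w,d}(t)\quad(d\ne0),\qquad\mathbb P(D=0,T\le t\mid w)=t-\gamma g_w(t).$$
These functions are nondecreasing and vanish at $0$. They sum to one at $t=1$, because $\sum_{d\ne0}g_{w,d}(1)=g_w(1)$. So they define a law $P_{A,r}$, whether or not the system is solvable.

The law of $(D,W)$ has rational probabilities. The conditional probability of each binary digit of $T$, given $(D,W)$ and the earlier digits, is rational and computable in polynomial time. Drawing each requested variable or digit with error at most $1/(6t)$ proves (i).

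**Step 2: The model holds.** Let $\bar b$ be the projection of $b$ on $[0,1]^p$. The coordinates of $m$ satisfy
$$p\,m_w(b,u)=\bar b_0-u+\gamma\Psi_w(\bar b),\qquad\Psi_w(b)=\sum_{d\ne0}g_{w,d}(b_d)-g_w(b_0).\tag{S.5}$$
For $y\in\{-1,1\}^N$, define a path by
$$\beta^y_0(u)=\beta^y_{i*}(u)=u,\qquad\beta^y_{j\pm}(u)=u\pm y_j\eta(u).$$
Since $Q$ is constant on $\mathcal I$ and $\eta$ vanishes outside it, $Q(u+y_j\eta(u))=Q(u)$. Also $G(u+y_j\eta(u))-G(u-y_j\eta(u))=y_jH(u)$. Direct substitution gives
$$\Psi_{(\mathrm{sum},j)}(\beta^y(u))=\Psi_{(\mathrm{sq},j)}(\beta^y(u))=0,\qquad\Psi_{(\mathrm{eq},i)}(\beta^y(u))=(Ay-r)_i\,H(u).\tag{S.6}$$

Now let $x$ be the unique solution of $Ax=r$, and put $\beta=\beta^x$. Each coordinate of $\beta$ is a bijection of $[0,1]$ with slope in $[3/4,5/4]$. Define $U=\beta_D^{-1}(T)$, so that $T=Z^\top\beta(U)$. By (S.5) and (S.6), $\mathbb P(U\le u\mid w)=u$ for every $w$. This gives Assumption 2.1.

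On the support of $(D,W)$, the conditional density of $T$ is $g_{w,d}'/g_{w,d}(1)$ or $(1-\gamma g_w')/(1-\gamma g_w(1))$. It is bounded, bounded away from zero and Lipschitz, with constants that do not depend on $(A,r)$. Since $\|Z\|=\|W\|=1$, Assumption 2.2 holds with $\kappa=C\sqrt p$.

**Step 3: Relevance.** Fix $u$ with $\rho=\operatorname{dist}(u,\{u_-,u_+\})>0$. Take $a\in\mathbb R^p$ and put $\theta=2p\|J(u)a\|/\gamma$. By (S.5), the coordinates of $pJ(u)a$ are $a_0+\gamma\nabla\Psi_w(\beta(u))^\top a$. The row $w=0$ gives $|a_0|\le\theta$. Subtracting it from the other rows gives $|\nabla\Psi_w(\beta(u))^\top a|\le\theta$.

The row $(\mathrm{sum},j)$ yields $a_{j+}+a_{j-}=O(\theta)$. The row $(\mathrm{sq},j)$ yields
$$(3+2u)(a_{j+}+a_{j-})+2x_j\eta(u)(a_{j+}-a_{j-})+Q'(u)a_{j+}=O(\theta),$$
and hence $\{4x_j\eta(u)+Q'(u)\}a_{j+}=O(\theta)$. Inside $\mathcal I$, we have $Q'=0$ and $\eta(u)\ge(u_+-u_-)\rho/8$. Outside $\mathcal I$, we have $\eta=0$ and $|Q'(u)|=2\rho$. So $a_{j\pm}=O(\theta/\rho)$. The row $(\mathrm{eq},i)$ then gives $a_{i*}=O(NR\theta/\rho)$. Altogether,
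$$\|a\|\le Cp^{3/2}N^2R^2\,\|J(u)a\|/\rho.$$
As $\rho\ge\operatorname{dist}(u,S)$ and $N\le p$, condition (4) holds with $\kappa=Cp^4R^2$.

**Step 4: Global identification.** Take $b\in\mathbb R^p$ and put $\theta=2p\|m(b,\tau)\|/\gamma$. Let $c$ be a small constant. If $\theta>c/(NR)$, then $\|m(b,\tau)\|\ge1/(CpN^2R^2)$ and (5) holds. So assume $\theta\le c/(NR)$.

By (S.5), $|\bar b_0-\tau|\le\theta$ and $|\Psi_w(\bar b)|\le\theta$ for all $w$. Write $\bar b_{j\pm}=\mu_j\pm\nu_j$. The row $(\mathrm{sum},j)$ gives $\mu_j=\tau+O(\theta)$. The row $(\mathrm{sq},j)$ then gives
$$2\nu_j^2+\operatorname{dist}(\bar b_{j+},\mathcal I)^2=2\eta(\tau)^2+O(\theta).$$
In particular $|\nu_j|\le\eta(\tau)+O(\theta)$. Since $\eta(\tau)\le\operatorname{dist}(\tau,\{u_-,u_+\})/4$, it follows for small $c$ that $\bar b_{j+}\in\mathcal I$. The distance term therefore vanishes, and $\nu_j=y_j\eta(\tau)+O(\theta)$ for some $y_j\in\{-1,1\}$.

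Comparing the row $(\mathrm{eq},i)$ with (S.6), we obtain
$$(Ay-r)_i\,H(\tau)+\zeta(\bar b_{i*}-\tau)=O(NR\theta).$$
The second term is at most $H(\tau)/2$ in absolute value. For small $c$, the integer $(Ay-r)_i$ must therefore be zero. By uniqueness $y=x$, and then $\bar b_{i*}=\tau+O(NR\theta)$.

We have shown that $\|\bar b-\beta(\tau)\|_\infty\le CNR\theta$. The coordinates of $\beta(\tau)$ are at distance at least $\frac34\min(\tau,1-\tau)$ from $\{0,1\}$. For small $c$, the point $\bar b$ is thus interior to the cube, so $b=\bar b$. Hence
$$\|b-\beta(\tau)\|\le Cp^{3/2}N^2R^2\,\|m(b,\tau)\|,$$
and (5) holds with $\kappa=Cp^4R^2$. Finally, $\beta_{j+}(\tau)-\beta_{j-}(\tau)=2x_j\eta(\tau)$ by construction, which completes the proof of (ii). ∎
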